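\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Hn}{\mathfrak{H}}
\newcommand{\WF}{\mathrm{WF}^{1/2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{An Elementary Proof of the Propagation of Global Analytic Singularities for Quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
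Let $q$ be a complex quadratic form on $\R^{2n}$ with $\Re q \ge 0$. A theorem of F.~White determines the $1/2$-Gelfand-Shilov wavefront set of $e^{-tq^w(x,D)}u_0$ for every tempered distribution $u_0$ and every $t>0$: one intersects the wavefront set of $u_0$ with the singular space of $q$ and applies the Hamilton flow of $\Im q$. We give a short proof of this theorem in full. The solution is tested against Gaussian wave packets that solve the adjoint equation. Their real centers obey a linear ordinary differential equation, from which the singular space can be read off, and both inclusions follow from a single pointwise identity. No Fourier integral operators or complex symplectic geometry are needed.
\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

This note concerns the evolution problem
\begin{align} \label{ivp}
\begin{cases}
\p_t u + q^w(x,D)u = 0, \quad t \ge 0, \ x \in \R^n, \\
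u|_{t=0} = u_0 \in \Sw'(\R^n),
\end{cases}
\end{align}
in which $q^w(x,D)$ is the Weyl quantization of a quadratic form $q:\R^{2n} \to \C$ with $\Re q \ge 0$. The heat equation, the free Schr\"odinger equation and the Kramers-Fokker-Planck equation with a quadratic potential are all of this type.

The singularities natural to (\ref{ivp}) are directions in phase space, and they record lack of decay together with lack of smoothness. Pravda-Starov, Rodino and Wahlberg \cite{PRW} studied the propagation of those that obstruct Schwartz regularity. Carypis and Wahlberg \cite{CW} did the same for Gelfand-Shilov regularity of order $s>1/2$. The endpoint $s=1/2$, where the wavefront set goes back to H\"ormander \cite{Ho91}, was settled by White \cite{White}.

We use the definition adopted in \cite{White}. An \emph{FBI phase} is a holomorphic quadratic form $\varphi(z,y)$ on $\C^n \times \C^n$ with $\det \p^2_{zy}\varphi \ne 0$ and $\Im \p^2_{yy}\varphi>0$. It determines a transform and a weight,
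\begin{align*}
\mathcal{T}_\varphi u(z) = c_\varphi \int_{\R^n} e^{i\varphi(z,y)}u(y)\,dy, \qquad \Phi(z) = \max_{y \in \R^n}\big(-\Im \varphi(z,y)\big),
\end{align*}
where $c_\varphi \ne 0$ is a constant. For $(x,\xi) \in \R^{2n}$, let $\kappa^\flat_\varphi(x,\xi)$ be the solution $z \in \C^n$ of $\xi = -\p_y\varphi(z,x)$. A point $Z \in \R^{2n}\setminus\{0\}$ lies outside the \emph{$1/2$-Gelfand-Shilov wavefront set} $\WF(u) \subset \R^{2n}\setminus\{0\}$ of $u \in \Sw'(\R^n)$ when, for some FBI phase $\varphi$ and some $C,c>0$, the bound
\begin{align} \label{fbi-def}
|\mathcal{T}_\varphi u(z)| \le Ce^{\Phi(z)-c|z|^2}
\end{align}
holds on an open conic neighborhood of $\kappa^\flat_\varphi(Z)$.

Write $H_f = (\p_\xi f,-\p_x f)$ for the Hamilton vector field of a function $f$. The Hamilton matrix $F$ of $q$ is determined by $H_q(X)=2FX$, and the \emph{singular space} of Hitrik and Pravda-Starov \cite{HPS} is
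\begin{align} \label{S-def}
S = \big\{X \in \R^{2n} : (\Re F)(\Im F)^jX=0 \ \text{ for } 0 \le j \le 2n-1\big\}.
\end{align}

Apart from textbook analysis we rely on one result, which is already needed to give (\ref{ivp}) a meaning. By H\"ormander \cite{Ho95}, the operator $-q^w(x,D)$ with domain $\{u \in L^2 : q^w(x,D)u \in L^2\}$ generates a strongly continuous semigroup
\begin{align*}
G(t)=e^{-tq^w(x,D)}, \quad t \ge 0,
\end{align*}
on $L^2(\R^n)$, and each $G(t)$ extends continuously to $\Sw'(\R^n)$. The extensions obey the semigroup law, because $\Sw(\R^n)$ is sequentially dense in $\Sw'(\R^n)$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[White \cite{White}] \label{main}
Suppose that $q:\R^{2n}\to\C$ is a quadratic form with $\Re q \ge 0$ and singular space $S$. Then
\begin{align} \label{main-eq}
\WF\big(e^{-tq^w(x,D)}u_0\big) = \exp(tH_{\Im q})\big(\WF(u_0) \cap S\big)
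\end{align}
for all $u_0 \in \Sw'(\R^n)$ and all $t>0$.
\end{theorem}

\begin{remark}
The corresponding theorems of \cite{PRW} and \cite{CW} are inclusions of the left side in the right side. For $S=\{0\}$, $u_0 \in L^2(\R^n)$ and small $t$, the statement follows from the work of Hitrik, Pravda-Starov and Viola \cite{HPSV}. The semigroup $G(t)$ has also been studied through its polar decomposition \cite{AB}, through its Gabor matrix \cite{Trapasso}, and as part of the metaplectic semigroup \cite{GRT}. The only earlier proof of the equality (\ref{main-eq}) that we know of is White's.
\end{remark}

White realizes $G(t)$ as a complex Fourier integral operator on a scale of Bargmann spaces. He constructs its Bergman kernel for all times with the help of the theory of positive complex canonical transformations in \cite{CHS}. One inclusion comes from estimating this kernel, and the other from constructing and estimating an inverse operator. The space $S$ is then identified with an intersection of two $I$-Lagrangian subspaces.

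We never construct a kernel for $G(t)$. Let $V_Mu(X)$ be the modulus of the pairing of $u$ with the Gaussian of center $X \in \R^{2n}$ and complex width matrix $M$. For any $M$, the set $\WF(u)$ consists of the directions in which $V_Mu$ lacks Gaussian decay. Letting the Gaussian evolve under the adjoint equation gives
\begin{align} \label{intro-identity}
V_{M_0}(G(t)u)(X) = c_t \exp\Big(-\int_0^t \Re q(L_sX)\,ds\Big)\,V_{M_t}u(L_tX),
\end{align}
where $c_t>0$ and $L_t$ is a real invertible matrix. The integral vanishes exactly when $X \in S$, and in that case $L_tX=\exp(-tH_{\Im q})X$. Since (\ref{intro-identity}) is an identity, it yields both inclusions in (\ref{main-eq}) together. We need it only for small $t$, because (\ref{main-eq}) can be iterated. Local existence for ordinary differential equations therefore takes the place of the positivity theory.

The ingredients have the following origins. Gaussian solutions of Schr\"odinger equations are classical \cite{Heller, Hagedorn}. For non-selfadjoint Hamiltonians, the equations for the width, the real center and the amplitude are due to Graefe and Schubert \cite{GS11}, \cite[Section 3]{GS12}; we rederive them in a few lines. Kato, Kobayashi and Ito \cite{KKI} used a window that evolves in time to determine wavefront sets for the free particle and the harmonic oscillator. The description (\ref{S-flow}) of $S$ goes back to \cite{HPS}. The integral in (\ref{intro-identity}) plays the role of the difference of weights $\Phi-\Phi_t$ in \cite{White}, and the observation that such a form is harmless in a thin cone around one of its zeros is taken from \cite[Section 5]{White}. What this note adds is that these elementary facts are enough to prove Theorem \ref{main}.

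Section 2 expresses $\WF$ in terms of Gaussian wave packets. Section 3 derives (\ref{intro-identity}), identifies the singular space, and proves the theorem.

\vspace{5mm}

\noindent{\bf Notation}
\begin{itemize}
\item \emph{Constants.} The letters $C,c$ denote positive constants, independent of the phase space variables, whose values may vary.
\item \emph{Pairings.} The product $z \cdot w=\sum z_jw_j$ is bilinear. For $u \in \Sw'(\R^n)$ and $f \in \Sw(\R^n)$, the pairing $(u,f)=u(\overline f)$ extends the inner product of $L^2(\R^n)$.
\item \emph{Matrices.} $\Hn$ is the set of complex symmetric $n \times n$ matrices with positive definite imaginary part. It is open in the space of complex symmetric matrices.
\end{itemize}

\section{Gaussian Wave Packets and the $1/2$-Gelfand-Shilov Wavefront Set}

The material in this section is essentially standard, and we include the proofs for completeness. For $M \in \Hn$, $X=(x,\xi) \in \R^{2n}$ and $u \in \Sw'(\R^n)$, put
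\begin{align*}
g^M_X(y) = \exp\Big(i\xi\cdot(y-x)+\frac i2 M(y-x)\cdot(y-x)\Big), \qquad V_Mu(X)=|(u,g^M_X)|.
\end{align*}
Every Schwartz seminorm of $g^M_X$ grows at most polynomially in $X$. Hence, for some $m \ge 0$,
\begin{align} \label{poly}
V_Mu(X) \le C(1+|X|)^m.
\end{align}
Because $\Im M$ is invertible, the map
\begin{align} \label{ell}
\ell_M:\R^{2n}\to\C^n, \qquad \ell_M(x,\xi)=\xi-Mx,
\end{align}
is an $\R$-linear isomorphism.

\begin{definition}
For $f:\R^{2n}\to[0,\infty)$, let $\Sigma(f)$ be the set of $Z \in \R^{2n}\setminus\{0\}$ having no open conic neighborhood on which a bound $f(X) \le Ce^{-c|X|^2}$ holds.
\end{definition}

The next proposition restates (\ref{fbi-def}) and includes the fact that the choice of phase is immaterial \cite[Proposition 6.4]{Ho91}. We prove the latter by the usual change of window, as in \cite[Lemma 11.3.3]{Gr}.

\begin{proposition} \label{window}
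For every $u \in \Sw'(\R^n)$ and every $M \in \Hn$, we have $\WF(u)=\Sigma(V_Mu)$.
\end{proposition}

\begin{proof}
If $\varphi$ is an FBI phase, then $\p_y\varphi(z,y)=Bz-\overline My$ with $B$ invertible and $M \in \Hn$, and every $M \in \Hn$ occurs. The map $X \mapsto z=\kappa^\flat_\varphi(X)=-B^{-1}\overline{\ell_M(X)}$ is an $\R$-linear isomorphism. Taylor's formula at $y=x$ gives
\begin{align*}
e^{i\varphi(z,y)}=e^{i\varphi(z,x)}\,\overline{g^M_X(y)}, \quad y \in \R^n.
\end{align*}
Since $\max|g^M_X|=1$, we get $|e^{i\varphi(z,x)}|=e^{\Phi(z)}$, and so $e^{-\Phi(z)}|\mathcal{T}_\varphi u(z)|=|c_\varphi|\,V_Mu(X)$. The definition of the wavefront set thus reads $\WF(u)=\bigcap_{M \in \Hn}\Sigma(V_Mu)$. It remains to show that $\Sigma(V_Nu)\subset\Sigma(V_Mu)$ for all $M,N \in \Hn$.

Let $X=(x,\xi)$ and $Y=(y,\eta)$. Taking absolute values under the integral sign gives $|(g^N_X,g^M_Y)| \le Ce^{-c|x-y|^2}$. The Fourier transforms of the two packets are Gaussians centered at $\xi$ and $\eta$, so Plancherel's theorem also gives the bound $Ce^{-c|\xi-\eta|^2}$. Taking the geometric mean, we find $|(g^N_X,g^M_Y)| \le Ce^{-c|X-Y|^2}$. Fourier inversion in $\eta$, followed by integration in $y$, yields
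\begin{align*}
g^N_X=(2\pi)^{-n}\|g^M_0\|_{L^2}^{-2}\int_{\R^{2n}}(g^N_X,g^M_Y)\,g^M_Y\,dY,
\end{align*}
and by the bound just obtained the integral converges in $\Sw(\R^n)$. Pairing with $u$, we get
\begin{align} \label{conv}
V_Nu(X) \le C\int_{\R^{2n}}e^{-c|X-Y|^2}\,V_Mu(Y)\,dY.
\end{align}

Suppose that $V_Mu(Y) \le Ce^{-c|Y|^2}$ on an open cone $\Gamma$ containing $Z \ne 0$. Choose an open cone $\Gamma' \ni Z$ and $0<\epsilon<1/2$ such that $Y \in \Gamma$ whenever $X \in \Gamma'$ and $|Y-X| \le \epsilon|X|$. Let $X \in \Gamma'$. On the ball $|Y-X| \le \epsilon|X|$ we have $|Y| \ge |X|/2$, so this ball contributes at most $Ce^{-c|X|^2/4}$ to (\ref{conv}). By (\ref{poly}), its complement contributes at most $C(1+|X|)^me^{-c\epsilon^2|X|^2/2}$. Thus $Z \notin \Sigma(V_Nu)$.
\end{proof}

We also record the effect on $\Sigma$ of a possibly degenerate Gaussian factor.

\begin{lemma} \label{damping}
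Let $f:\R^{2n}\to[0,\infty)$ be polynomially bounded, and let $R \ge 0$ be a quadratic form on $\R^{2n}$. Then $\Sigma(e^{-R}f)=\Sigma(f)\cap R^{-1}(0)$.
\end{lemma}

\begin{proof}
Since $e^{-R}f \le f$, we have $\Sigma(e^{-R}f)\subset\Sigma(f)$. If $R(Z)>0$, then $R(X) \ge c|X|^2$ on a conic neighborhood of $Z$, and the polynomial bound gives $Z \notin \Sigma(e^{-R}f)$. Finally, suppose that $Z \ne 0$, that $R(Z)=0$, and that $e^{-R(X)}f(X) \le Ce^{-\delta|X|^2}$ on a conic neighborhood of $Z$, with $\delta>0$. On a smaller conic neighborhood $R(X) \le \delta|X|^2/2$, and there $f(X) \le Ce^{-\delta|X|^2/2}$. Hence $Z \notin \Sigma(f)$.
\end{proof}

\section{The Evolution of Wave Packets and the Proof of Theorem \ref{main}}

Write $q=a+ib$, where $a \ge 0$ and $b$ are real quadratic forms. We begin with the precise version of (\ref{intro-identity}).

\begin{proposition} \label{evolution}
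There are $T>0$ and smooth families of matrices $M_t \in \Hn$, real $2n \times 2n$ matrices $K_t$ and numbers $c_t>0$, defined for $0 \le t \le T$ and depending only on $q$, with the following property. Let $X_t=L_tX$ be the solution of the linear system
\begin{align} \label{center}
\dot X_t=-H_b(X_t)+K_tH_a(X_t), \qquad X_0=X \in \R^{2n},
\end{align}
and let $R_t(X)=\int_0^ta(L_sX)\,ds$. Then, for all $u \in \Sw'(\R^n)$, $X \in \R^{2n}$ and $0 \le t \le T$,
\begin{align} \label{identity}
V_{M_0}(G(t)u)(X)=c_t\,e^{-R_t(X)}\,V_{M_t}u(L_tX).
\end{align}
\end{proposition}

\begin{proof}
The formal adjoint of $q^w$ is $p^w$, where $p=a-ib$. We regard $p$ as a holomorphic polynomial on $\C^{2n}$. If $\psi$ is a complex polynomial of degree two with Hessian $M$, then
\begin{align*}
p^we^{i\psi}=\big(p(y,\p_y\psi)+\beta(M)\big)e^{i\psi}, \qquad \beta(M)=\frac1{2i}\operatorname{tr}\big(\p^2_{x\xi}p+(\p^2_{\xi\xi}p)M\big),
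\end{align*}
as one checks on the monomials $x_jx_k$, $x_j\xi_k$ and $\xi_j\xi_k$. We look for a solution of $(\p_t+p^w)f_t=0$ of the form
\begin{align*}
f_t=e^{\gamma_t}g^{M_t}_{X_t}, \qquad M_0=iI, \quad X_0=X, \quad \gamma_0=0,
\end{align*}
with a \emph{real} center $X_t=(x_t,\xi_t)$. In terms of $w=y-x_t$,
\begin{align*}
\frac{(\p_t+p^w)f_t}{f_t}=\dot\gamma_t-i\xi_t\cdot\dot x_t+i\ell_{M_t}(\dot X_t)\cdot w+\frac i2\dot M_tw\cdot w+p\big(X_t+(w,M_tw)\big)+\beta(M_t).
\end{align*}
The parts of degree two, one and zero in $w$ vanish provided that
\begin{align}
\tfrac i2\dot M_tw\cdot w+p(w,M_tw)&=0 \quad \text{for all } w \in \R^n, \label{deg2}\\
i\ell_{M_t}(\dot X_t)+\p_xp(X_t)+M_t\p_\xi p(X_t)&=0, \label{deg1}\\
\dot\gamma_t-i\xi_t\cdot\dot x_t+p(X_t)+\beta(M_t)&=0. \label{deg0}
\end{align}

Equation (\ref{deg2}) says that $\dot M_t=i\p_w^2[p(w,M_tw)]$. This is an ordinary differential equation with polynomial right side in the space of symmetric matrices, and it does not involve $X$. As $\Hn$ is open, the solution with $M_0=iI$ exists and stays in $\Hn$ on some interval $[0,T]$.

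By (\ref{ell}), at real points we have $\p_xp+M\p_\xi p=-\ell_M(H_a)+i\ell_M(H_b)$. Equation (\ref{deg1}) therefore reads
\begin{align*}
\ell_{M_t}\big(\dot X_t+H_b(X_t)\big)=-i\,\ell_{M_t}\big(H_a(X_t)\big).
\end{align*}
This is (\ref{center}), with the real linear map $K_tY=\ell_{M_t}^{-1}(-i\,\ell_{M_t}(Y))$.

Equation (\ref{deg0}) now determines $\gamma_t$ by integration. Since $X_t$ is real, taking real parts gives
\begin{align} \label{amplitude}
|e^{\gamma_t}|=c_te^{-R_t(X)}, \qquad c_t=\exp\Big(-\int_0^t\Re\beta(M_s)\,ds\Big).
\end{align}

We have obtained Schwartz functions $f_t$, depending smoothly on $t$, that solve the adjoint equation. If $u \in \Sw(\R^n)$, then $u$ lies in the domain of the generator, so $s \mapsto G(s)u$ is $C^1$ with values in $L^2(\R^n)$. For $0 \le s \le t \le T$,
\begin{align*}
\frac d{ds}\big(G(s)u,f_{t-s}\big)=-\big(q^wG(s)u,f_{t-s}\big)+\big(G(s)u,p^wf_{t-s}\big)=0.
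\end{align*}
Hence $(G(t)u,f_0)=(u,f_t)$. By density and continuity this holds for every $u \in \Sw'(\R^n)$. Taking absolute values and using (\ref{amplitude}) gives (\ref{identity}).
\end{proof}

The matrix $L_t$ is invertible, being the fundamental matrix of (\ref{center}), and $R_t$ is a non-negative quadratic form. We next find the zeros of $R_t$. Let $\chi_t=\exp(tH_b)=e^{2t\Im F}$.

\begin{proposition} \label{zeros}
We have $\chi_t(S)=S$ for all $t \in \R$. For $0<t \le T$, we have $R_t^{-1}(0)=S$, and $L_t=\chi_{-t}$ on $S$.
\end{proposition}

\begin{proof}
For $X \in \R^{2n}$ and $s \in \R$,
\begin{align*}
H_a(\chi_{-s}X)=2\sum_{j=0}^\infty\frac{(-2s)^j}{j!}(\Re F)(\Im F)^jX.
\end{align*}
By (\ref{S-def}) and the Cayley-Hamilton theorem, all coefficients of this power series vanish if and only if $X \in S$. Thus, for any $t>0$,
\begin{align} \label{S-flow}
X \in S \iff H_a(\chi_{-s}X)=0 \text{ for all } s \in [0,t] \iff H_a(\chi_{-s}X)=0 \text{ for all } s \in \R.
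\end{align}
The last condition shows that the flow $\chi$ maps $S$ onto itself.

Let $0<t \le T$. If $X \in S$, then $s \mapsto \chi_{-s}X$ solves (\ref{center}) by (\ref{S-flow}), so $L_sX=\chi_{-s}X$. A quadratic form vanishes wherever its gradient does, so $a(L_sX)=0$ and $R_t(X)=0$.

Conversely, let $R_t(X)=0$. Since $a \ge 0$, each point $L_sX$ with $0 \le s \le t$ is a zero of $a$, hence a minimum point, and so $H_a(L_sX)=0$. Along this curve (\ref{center}) reduces to $\dot X_s=-H_b(X_s)$. Therefore $L_sX=\chi_{-s}X$ on $[0,t]$, and (\ref{S-flow}) gives $X \in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u \in \Sw'(\R^n)$ and $0<t \le T$. For an invertible matrix $L$ it is clear that $\Sigma(f\circ L)=L^{-1}\Sigma(f)$. Hence
\begin{align*}
\WF(G(t)u)&=\Sigma\big(e^{-R_t}\,(V_{M_t}u)\circ L_t\big) &&\text{by Proposition \ref{window} and (\ref{identity}),}\\
&=L_t^{-1}\big(\WF(u)\big)\cap R_t^{-1}(0) &&\text{by (\ref{poly}), Lemma \ref{damping} and Proposition \ref{window},}\\
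&=\chi_t\big(\WF(u)\cap S\big) &&\text{by Proposition \ref{zeros}.}
\end{align*}
This proves (\ref{main-eq}) for $0<t \le T$, with $T$ independent of the initial data. Suppose that (\ref{main-eq}) holds at some time $t>0$, and let $0<\tau \le T$. Applying the case just proved to $u=G(t)u_0$ and using $\chi_t(S)=S$, we obtain
\begin{align*}
\WF(G(t+\tau)u_0)=\chi_\tau\Big(\chi_t\big(\WF(u_0)\cap S\big)\cap S\Big)=\chi_{t+\tau}\big(\WF(u_0)\cap S\big).
\end{align*}
By induction, (\ref{main-eq}) holds for every $t>0$.
\end{proof}

\end{document}
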